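# Osipov's adelic invariant is an Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osipov attached an integer $f_E$ to a rank $n$ vector bundle $E$ on a smooth projective surface, by lifting its adelic transition matrices to a central extension. He computed $f_E$ in two ways and deduced the Riemann–Roch theorem. We show by one multiplication in the central extension that $f_E=n\chi(\mathcal O)-\chi(E^\vee)$. This identity and one general section of a twist of $E$ give short proofs of his theorems, in every rank and over every field.

## 1. Results

Let $X$ be a smooth projective integral surface over a field $k$, with structure sheaf $\mathcal O$ and canonical divisor $K$. Let $E$ be a vector bundle of rank $n\ge1$. Dimensions and degrees are taken over $k$, and $\mathrm{ch}_2=\frac12c_1^2-c_2$.

The adelic transition matrices $\alpha_{ij}$ of $E$ have canonical lifts to a central extension of $GL_n(\mathbb A)$ by $\mathbb Z$, recalled in §2. Osipov's invariant is
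$$f_E=\widetilde\alpha_{02}\,\widetilde\alpha_{21}\,\widetilde\alpha_{10}\in\mathbb Z .$$

**Theorem.** *Over any field $k$,*
$$f_E=n\chi(\mathcal O)-\chi(E^\vee),\tag{0}$$
$$f_E=\chi(E)-n\chi(\mathcal O)-2\,\mathrm{ch}_2(E),\tag{1}$$
$$f_E=-\tfrac12K\cdot c_1(E)-\mathrm{ch}_2(E),\tag{2}$$
$$\chi(E)-n\chi(\mathcal O)=\mathrm{ch}_2(E)-\tfrac12K\cdot c_1(E).\tag{3}$$

### Previous work

Formulas (1), (2) and (3) are Theorem 1, Theorem 2 and Corollary 1 of Osipov [O2], where (2) and (3) are proved for perfect $k$. Formula (3) is the classical Riemann–Roch theorem without Noether's formula. For line bundles, it had earlier adelic proofs by Osipov–Parshin [OP] and Fesenko [Fe]; see also Czerniawska–Fesenko [CF].

The only previous proof of (1) and (2) that I know is Osipov's. It has three stages.

1. He compares central extensions on parabolic subgroups and under blow-ups, in order to reduce to rank one.
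2. He proves (1) in rank one. This uses the adelic complex of the surface and the expression of intersection numbers as commutators, which rests on two-dimensional local symbols.
3. He proves (2) in rank one. This uses two-dimensional residues, Parshin's reciprocity laws, self-duality of the adeles and a duality isomorphism of central extensions.

### What is new

The new step is a direct proof of (0) in every rank (§3). It shows that (2) for $E$ is the same statement as (3) for $E^\vee$. We therefore reverse Osipov's order of deduction. We prove (3) by a short argument with classical ingredients (§4), and read off (1) and (2).

None of the tools in the three stages above is needed. Neither is Serre duality on $X$, nor perfectness of $k$. From [O1, O2] we take only the construction of the objects in the statements. Beyond basic sheaf theory, the inputs are the standard facts about Chern classes and smooth curves stated in §4.

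In §5 we also recover the local decomposition of the Euler characteristic from [O2] and the main theorem of [O1].

## 2. The definition of $f_E$

This section recalls the construction in [O1, O2]. The explicit description of the adeles is as in [CF, §2].

**Adeles.** Let $\mathcal K=k(X)$. The letter $x$ denotes a closed point and $C$ an irreducible curve. A subscript $x$ or $C$ on a sheaf denotes its stalk at $x$ or at the generic point of $C$. A hat on a stalk denotes completion. Choose uniformizers $t_C\in\mathcal O_C$.

For $x\in C$, let $\mathcal O_{x,C}$ be the $t_C$-adic completion of $\mathcal O_C\otimes_{\mathcal O_x}\hat{\mathcal O}_x$. It is the product of the complete valuation rings attached to the formal branches of $C$ at $x$.

The ring $\mathbb A_{12}$ consists of the families $(a_{x,C})\in\prod\mathcal O_{x,C}$ such that, for each $C$ and each $l\ge1$,
$$a_{x,C}\in\hat{\mathcal O}_x+t_C^l\mathcal O_{x,C}\quad\text{for all but finitely many }x\in C.$$
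The adele ring is $\mathbb A=\bigcup\,(t_C^{-m_C})_C\cdot\mathbb A_{12}$, where the union is over all divisors $\sum m_CC$. Put $\mathcal K_C=\hat{\mathcal O}_C[1/t_C]$ and $\mathcal K_x=\mathcal K\cdot\hat{\mathcal O}_x$. Using diagonal embeddings, set
$$\mathbb A_{01}=\mathbb A\cap\prod_C\mathcal K_C,\qquad \mathbb A_{02}=\mathbb A\cap\prod_x\mathcal K_x .$$

**The central extension.** Let $\Lambda_0=\mathbb A_{12}^n$. A *lattice* is a subspace $g\Lambda_0$ with $g\in GL_n(\mathbb A)$.

For lattices $\Lambda\subset\Lambda'$, the space $V=\Lambda'/\Lambda$ is locally linearly compact. A *dimension theory* on $V$, in the sense of Kapranov [K], is an integer-valued function $d$ on the open linearly compact subspaces such that $d(U')-d(U)=\dim U'/U$ for $U\subset U'$. These functions form a $\mathbb Z$-torsor $\operatorname{Dim}(\Lambda|\Lambda')$. Passing to a common sublattice extends the definition to all pairs of lattices, with associative compositions
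$$\operatorname{Dim}(\Lambda|\Lambda')\otimes\operatorname{Dim}(\Lambda'|\Lambda'')\longrightarrow\operatorname{Dim}(\Lambda|\Lambda'').$$

The central extension $\widetilde G_n$ of $GL_n(\mathbb A)$ by $\mathbb Z$ consists of the pairs $(g,d)$ with $d\in\operatorname{Dim}(\Lambda_0|g\Lambda_0)$. Its product is
$$(g,d)(g',d')=(gg',\,d\otimes g(d')).$$

**The canonical lifts.** Let $M$ and $N$ be the images in $V$ of $\Lambda'\cap\mathbb A_{02}^n$ and $\Lambda'\cap\mathbb A_{01}^n$. Define dimension theories $\mu$ and $\nu$ by
$$\mu(M)=0,\qquad \nu(U)=\dim(U\cap N)-\dim V/(U+N).$$
Here $\nu$ is used only for lattices in the $GL_n(\mathbb A_{01})$-orbit of $\Lambda_0$.

For three nested lattices, the spaces $M$ form a short exact sequence, as do the spaces $N$. So $\mu$ and $\nu$ respect composition and extend to non-nested pairs. By construction, $\mu$ is invariant under $GL_n(\mathbb A_{02})$ and $\nu$ under $GL_n(\mathbb A_{01})$. Hence
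$$g\mapsto(g,\mu),\qquad g\mapsto(g,0),\qquad g\mapsto(g,\nu)$$
are homomorphisms on $GL_n(\mathbb A_{02})$, $GL_n(\mathbb A_{12})$ and $GL_n(\mathbb A_{01})$, respectively.

**Transition matrices.** Choose bases $e_0$, $e_C$, $e_x$ of the generic fibre of $E$, of $\hat E_C$ and of $\hat E_x$. Write each basis as a column. The equations
$$e_0=\alpha_{02,x}e_x,\qquad e_x=\alpha_{21,x,C}e_C,\qquad e_0=\alpha_{01,C}e_C$$
define $\alpha_{02}\in GL_n(\mathbb A_{02})$, $\alpha_{21}\in GL_n(\mathbb A_{12})$ and $\alpha_{01}\in GL_n(\mathbb A_{01})$. They satisfy $\alpha_{02}\alpha_{21}=\alpha_{01}$. Put $\alpha_{10}=\alpha_{01}^{-1}$. The three homomorphisms above give the lifts $\widetilde\alpha_{ij}$ that define $f_E$.

## 3. Proof of (0)

A rank $n$ locally free subsheaf $F\subset\mathcal K^n$ determines the lattice
$$\Lambda(F)=\{a\in\mathbb A^n:\ a_{x,C}\in\mathcal O_{x,C}F_C\text{ for all }x\in C\}.$$
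It equals $g\Lambda_0$ for any family $g=(g_C)$ with $g_C\hat{\mathcal O}_C^n=\hat F_C$.

The following lemma is [O2, Proposition 1]. We prove it directly, by Weil's repartition argument for curves [S, Ch. II].

**Lemma 1.** *For two such subsheaves $F$ and $G$, we have $\nu-\mu=\chi(G)-\chi(F)$ in $\operatorname{Dim}(\Lambda(F)|\Lambda(G))$.*

*Proof.* Both sides are additive under composition, and $F\cap G$ contains $\mathcal O(-D)^n$ for some divisor $D$. So we may assume $F\subset G$.

Put $Q=G/F$. Let $R$ be the direct sum of the constant sheaves $Q_C$ on the finitely many curves $C$ with $Q_C\ne0$. The map $Q\to R$ is injective, because a rational section of $F$ with no poles along curves is regular. Its cokernel $P$ is quasi-coherent and vanishes at all non-closed points. Thus $P$ is a direct sum of skyscraper sheaves, and each $P_x$ is $\mathfrak m_x$-power torsion. Both $R$ and $P$ are flasque, so the two-term complex
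$$\partial:\ \bigoplus_CQ_C\longrightarrow\bigoplus_xP_x$$
computes $H^*(X,Q)$.

We identify $\partial$ with the map $N\to V/M$, where $V=\Lambda(G)/\Lambda(F)$. Tensoring stalks with $\hat{\mathcal O}_x$ gives exact sequences
$$0\to\hat Q_x\to V_x\to P_x\to0,\qquad V_x:=\bigoplus_{C\ni x}Q_C\otimes_{\mathcal O_x}\hat{\mathcal O}_x .$$
A power of $t_C$ kills $Q_C$, so the $C$-summand of $V_x$ is $\mathcal O_{x,C}G_C/\mathcal O_{x,C}F_C$.

A basis of $G_C$ is a basis of $G_x$ for almost all $x\in C$. Hence the adelic condition on $\Lambda(G)$ says that, for each $C$ and $l$, we have $a_{x,C}\in\hat G_x+t_C^l\mathcal O_{x,C}G_C$ for almost all $x\in C$. Componentwise reduction therefore gives
$$V=\Big\{(v_x)\in\prod_xV_x:\ v_x\in\hat Q_x\text{ for almost all }x\Big\}.$$
For surjectivity, lift $v_x$ to $\hat G_x$ whenever $v_x\in\hat Q_x$, and lift the remaining components arbitrarily.

Next,
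$$\Lambda(G)\cap\mathbb A_{01}^n=\prod_C\hat G_C,\qquad \Lambda(G)\cap\mathbb A_{02}^n=\prod_x\hat G_x .$$
The first equality holds because $\mathcal K_C\cap\mathcal O_{x,C}=\hat{\mathcal O}_C$. The second holds because $\hat{\mathcal O}_x$ is normal and an element of $\mathcal K_x$ can have poles only along branches of curves through $x$.

Thus $N=\bigoplus_CQ_C$, $M=\prod_x\hat Q_x$ and $V/M=\bigoplus_xP_x$, and the map $N\to V/M$ is $\partial$. Evaluating at $M$ gives
$$\nu(M)-\mu(M)=\dim\ker\partial-\dim\operatorname{coker}\partial=\chi(Q)=\chi(G)-\chi(F).\qquad\square$$

*Proof of (0).* Embed $E^\vee$ in $\mathcal K^n$ by $\lambda\mapsto\lambda(e_0)$. As $\lambda$ runs through $\hat E_C^\vee$, the column $\lambda(e_C)$ runs through $\hat{\mathcal O}_C^n$, and $\lambda(e_0)=\alpha_{01,C}\lambda(e_C)$. Hence
$$\alpha_{01}\Lambda_0=\Lambda(E^\vee).$$
Since $\alpha_{21}$ preserves $\Lambda_0$, this lattice is also $\alpha_{02}\Lambda_0$. With $\mu,\nu\in\operatorname{Dim}(\Lambda_0|\Lambda(E^\vee))$, the group law gives
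$$f_E=(\alpha_{02},\mu)(\alpha_{21},0)(\alpha_{01},\nu)^{-1}=(\alpha_{01},\mu)(\alpha_{01},\nu)^{-1}=\mu-\nu .$$
By Lemma 1, this equals $\chi(\mathcal O^n)-\chi(E^\vee)$. $\square$

In particular, $f_E$ does not depend on the chosen bases.

**Remark.** Osipov makes a similar calculation for the reordered product $\widetilde\alpha_{02}\widetilde\alpha_{10}\widetilde\alpha_{21}$ in rank one [O2, Lemma 1]. In higher rank that product need not lie in $\mathbb Z$. Keeping the original order and recognizing the lattice of $E^\vee$ removes the need for both commutators and blow-ups.

As a check on signs, take $E=\mathcal O(C)$. Then $\alpha_{01}$ consists of local equations of $C$, so $\alpha_{01}\Lambda_0=\Lambda(\mathcal O(-C))$ and $f_E=\chi(\mathcal O)-\chi(\mathcal O(-C))=1-p_a(C)$. This agrees with [O2, §8].

## 4. Proof of (1), (2) and (3)

We use the following textbook facts over an algebraically closed field.

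**(a) Chern classes** [Fu, §§3.2, 14.1]. The total Chern class is multiplicative in short exact sequences, and $c_i(E^\vee)=(-1)^ic_i(E)$. For $E$ of rank two,
$$c_2(E(D))=c_2(E)+c_1(E)\cdot D+D^2.$$
If a section of a rank two bundle has finite zero scheme, the length of that scheme is $c_2$ of the bundle.

**(b) Curves** [H, IV.1 and II.8.20]. A line bundle $L$ on a smooth projective curve $Z$ has $\chi(L)=\deg L-\frac12\deg\Omega_Z$. If $Z\subset X$, then $\Omega_Z\cong\mathcal O(K+Z)|_Z$.

Both sides of (3) are unchanged by extension of $k$ and are additive over connected components. So, to prove (3), we may assume that $k$ is algebraically closed. Fix a very ample divisor $H$.

The next lemma combines Bertini's theorem with Serre's lemma on nowhere vanishing sections (see [A]). Its uses in ranks one and two are also classical; compare [H, V.1.6] and [Sch].

**Lemma 2.** *For all large $m$, the bundle $E(mH)$ has a section whose zero scheme $Z$ is a smooth curve if $n=1$, is finite if $n=2$, and is empty if $n\ge3$.*

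In the first two cases $Z$ is allowed to be empty or disconnected.

*Proof.* Take $m$ such that $E((m-1)H)$ is globally generated, and let $W=H^0(X,E(mH))$. Since $H$ is very ample, $W$ surjects onto $E(mH)\otimes\mathcal O_x/\mathfrak m_x^2$ for every $x$. So the value and the first derivatives of a section at $x$ can be prescribed freely.

Call $(x,s)\in X\times W$ *bad* if $s(x)=0$ and the $n\times2$ matrix of derivatives of $s$ at $x$ has rank less than $n$. This is a closed condition. For fixed $x$ it has codimension $1+2$ if $n=1$, codimension $2+1$ if $n=2$, and codimension $n$ if $n\ge3$.

The bad set therefore has dimension at most $2+\dim W-3$, and cannot project onto $W$. Any $s$ outside its image has the required zero scheme. $\square$

*Proof of (3).* Put
$$\delta(E)=\chi(E)-n\chi(\mathcal O)-\tfrac12c_1(E)\cdot(c_1(E)-K)+c_2(E).$$
By (a), $\delta$ is additive in short exact sequences of bundles. We must show that $\delta=0$. Put $B=-mH$ and $L=\mathcal O(B)$, and regard the section from Lemma 2 as a map $s:L\to E$.

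*Rank one.* Let $E=\mathcal O(D)$, so that $Z\sim D-B$. The sequence $0\to L\to E\to E|_Z\to0$ and (b) give
$$\chi(E)-\chi(L)=D\cdot Z-\tfrac12Z\cdot(Z+K)=\tfrac12D\cdot(D-K)-\tfrac12B\cdot(B-K).$$
Thus $\delta(E)=\delta(\mathcal O(-mH))$ for all large $m$. The same holds with $\mathcal O$ in place of $E$. Hence $\delta(E)=\delta(\mathcal O)=0$.

*Rank two.* Put $L'=\det E\otimes L^{-1}$. At each point of $Z$ the two components of $s$ form a regular sequence, so the Koszul complex
$$0\to L\to E\to L'\to L'|_Z\to0$$
is exact. Together with (a), this gives
$$\chi(L\oplus L')-\chi(E)=\operatorname{length}Z=c_2(E(-B))=c_2(E)-c_2(L\oplus L').$$
Since $E$ and $L\oplus L'$ have the same $c_1$, we get $\delta(E)=\delta(L\oplus L')=0$.

*Rank at least three.* Now $L$ is a subbundle of $E$, so $\delta(E)=\delta(L)+\delta(E/L)=0$ by induction on the rank. $\square$

*Proof of (1) and (2).* Return to an arbitrary field $k$. By (0), and by (3) applied to $E^\vee$,
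$$f_E=-\big(\chi(E^\vee)-n\chi(\mathcal O)\big)=-\mathrm{ch}_2(E)-\tfrac12K\cdot c_1(E).$$
This is (2). By (3) applied to $E$, the right side equals $\chi(E)-n\chi(\mathcal O)-2\,\mathrm{ch}_2(E)$, which is (1). The Theorem is proved. $\square$

## 5. Complement: the second Chern number and the local decomposition

Osipov also uses a second central extension, defined as follows. Adding the summand $\mathbb A_{12}^{n-1}$ to lattices in $\mathbb A$ gives a homomorphism $\iota:\widetilde G_1\to\widetilde G_n$ over $a\mapsto\operatorname{diag}(a,1,\dots,1)$. The spaces $V,M,N$ do not change, so $\iota$ is the identity on $\mathbb Z$ and respects the canonical lifts.

Let $S\subset\widetilde G_n$ be the preimage of $SL_n(\mathbb A)$. The group $\widetilde G_1$ acts on $S$ by conjugation through $\iota$, and this action factors through $\mathbb A^*$. The second extension is $\widehat G_n=S\rtimes\mathbb A^*$.

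The elements $a_{ij}=\det\alpha_{ij}$ are transition functions of $\det E$. The canonical lift of $\alpha_{ij}$ to $\widehat G_n$ is
$$\widehat\alpha_{ij}=(s_{ij},a_{ij}),\qquad s_{ij}=\widetilde\alpha_{ij}\,\iota(\widetilde a_{ij})^{-1}.$$
Put $\widehat f_E=\widehat\alpha_{02}\widehat\alpha_{21}\widehat\alpha_{10}\in\mathbb Z$, and write $[u,w]=uwu^{-1}w^{-1}$.

**Corollary** ([O1, Theorem 1] and [O2, §7]). *Over any field, $\widehat f_E=c_2(E)$ and*
$$\chi(E)-n\chi(\mathcal O)=f_E-2\widehat f_E+[\widetilde a_{02},\widetilde a_{10}].$$

*Proof.* Let $L=\det E$. In $S\rtimes\widetilde G_1$, the product of the elements $(s_{ij},\widetilde a_{ij})$ for $ij=02,21,10$ is $(\widehat f_E,f_L)$. Applying the homomorphism $(s,u)\mapsto s\,\iota(u)$ gives $f_E=\widehat f_E+f_L$. By (2), $\widehat f_E=c_2(E)$.

Now write $u,v,w$ for $\widetilde a_{02},\widetilde a_{21},\widetilde a_{10}$. Their squares are the corresponding lifts for $L^{\otimes2}$. A product that is central is unchanged by cyclic permutation, so $f_L=wuv$ and
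$$f_{L^{\otimes2}}=w^2u^2v^2=[w,u]\,wu\,(wuv)\,v=2f_L-[u,w].$$
The last expression is written additively in $\mathbb Z$. By (2), $[u,w]=c_1(E)^2$. Substituting these values of $c_2(E)$ and $c_1(E)^2$ into (1) finishes the proof. $\square$
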